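\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Renormalization schemes from differential equations at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the general solution of the differential equations that a Feynman amplitude obeys in its masses and momenta, for an arbitrary graph at positive masses. Without assuming a subtraction procedure, we prove that every tempered solution modulo local anomalies is given by Bogoliubov's formula. The counterterms can be chosen polynomial in the masses, or polynomial in their powers and logarithms, exactly when the anomalies are of the same kind. This turns Yang's one-loop test of renormalization schemes into a classification valid at every loop order. We also show that no scheme passing the test modulo trace anomaly can decouple two heavy quarks manifestly.
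\end{abstract}
\maketitle

A truncated perturbation series depends on the renormalization scheme \cite{Stev}, so it is useful to have structural criteria that tell schemes apart. Yang \cite{Yang} proposed to regard a loop amplitude as a solution of differential equations in its masses and momenta, and to prefer the schemes that respect these equations modulo the trace anomaly. He tested the idea on the one-loop vacuum polarization, where mass independent schemes pass and momentum subtraction (MOM) fails. One direction is well understood at all orders. Minimal counterterms are polynomial in the masses \cite{Collins}, and the subtraction commutes with differentiation \cite{CK}. Related conditions on the mass dependence have been imposed in causal perturbation theory \cite{HW,Dutsch}. These results start from a local subtraction procedure. The Callan--Symanzik method \cite{finite} uses differential equations to construct particular schemes. The work closest to ours is that of Lunev \cite{Lunev}, who made each mass a two-dimensional vector and defined renormalized integrals as Green functions of differential operators with constant coefficients. His definition is equivalent to the $R$-operation, and it relies on prescribed source terms at zero mass.

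Here we prove the converse that Yang's criterion needs. We take the equations of a single graph at positive masses only, and we prescribe neither source terms nor anomalies. We assume no power counting and no relation to subgraphs. The subtraction structure then follows from the equations, at any loop order and for mass dependent as well as mass independent prescriptions. The type of the anomalies fixes the type of the counterterms. To our knowledge this classification is new, as is its consequence for decoupling.

It helps to recall the example of Ref.~\cite{Yang},
\begin{equation}
\Pi(p^2,m;C)=\frac{e^2}{2\pi^2}\int_0^1dy\,y(1-y)\ln\frac{m^2-y(1-y)p^2}{C}.
\label{Pi}
\end{equation}
A mass independent $C$ preserves the equation for $\partial_m\Pi$. The on-shell choice $C=m^2$ adds to that equation a term $-e^2/(6\pi^2m)$, which Yang identified with the trace anomaly and accepted. He rejected the MOM choice $C=m^2+y(1-y)\mu^2$. Accordingly we distinguish three kinds of function of a squared mass $s$: \emph{polynomial} ones, \emph{logarithmic} ones, and all the others. By logarithmic we mean a finite linear combination of $s^{j/2}\ln^ls$, with integers $j$ and $l\ge0$. We take ``modulo trace anomaly'' to mean modulo logarithmic terms. The first two classes are closed under differentiation and integration.

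Consider now any graph $G$ in four Euclidean dimensions, with incidence matrix $\epsilon_{ve}$. Each line $e$ has a momentum $k_e$ and its own squared mass $s_e>0$. A momentum $p_v$ enters at each vertex, and can later be set to zero at the internal ones. Spins and derivative couplings supply a polynomial $P$ in the components of the $k_e$. The formal amplitude is
\begin{equation}
A[P]=\int\prod_e\frac{d^4k_e}{(2\pi)^4}\,\frac{P(k)}{\prod_e(k_e^2+s_e)}\prod_v(2\pi)^4\delta\Big(p_v-\sum_e\epsilon_{ve}k_e\Big).
\end{equation}
Let $\partial_e=\sum_v\epsilon_{ve}\,\partial/\partial p_v$ be the derivative with respect to a momentum routed through $e$. The integrand suggests the equations
\begin{align}
p_vA[P]&=A\Big[\sum_e\epsilon_{ve}k_eP\Big],\label{E1}\\
\partial_e^\mu A[P]-A[\partial P/\partial k_e^\mu]-2\partial_{s_e}A[k_e^\mu P]&=B_e^\mu[P],\label{E2}\\
A[k_e^2P]+s_eA[P]&=B_e[P].\label{E3}
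\end{align}
Eq.~(\ref{E2}) says that the momentum derivative and the mass derivative insert the same squared propagator. Eq.~(\ref{E3}) turns the trace of Eq.~(\ref{E2}) into the scaling law of the line, so we call it the trace equation. Formally $B_e^\mu=0$, and $B_e$ is the graph with $e$ contracted. We leave both unspecified and call them the \emph{anomalies} of the line $e$.

By a \emph{solution} we mean a linear map $P\mapsto A[P]$ with three properties. First, $A[P]$ is a tempered distribution in the momenta, smooth in the masses, whose order does not depend on the masses. Second, Eq.~(\ref{E1}) holds. Third, the anomalies defined by Eqs.~(\ref{E2}) and (\ref{E3}) are \emph{local}, that is, polynomial in the momentum routed through $e$. The anomalies are called polynomial or logarithmic if those of each line $e$ depend on $s_e$ in that way.

We work in position space, where $\partial_e$ becomes $-ix_e$ with $x_e=\sum_v\epsilon_{ve}x_v$. An anomaly is local when it is supported at $x_e=0$. By linearity we may take $P=\prod_eP_e(k_e)$. For a set of lines $\gamma$ put $P_\gamma=\prod_{e\in\gamma}P_e$ and
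\begin{equation}
L_\gamma=\{x:\ x_e=0\ \text{for all}\ e\in\gamma\}.
\end{equation}
A \emph{counterterm} for $\gamma$ is a linear family $c_\gamma[P_\gamma]$ of distributions supported on $L_\gamma$ that obeys Eq.~(\ref{E1}) with the lines of $\gamma$ alone. It depends smoothly on the masses of these lines only, and its order is independent of them. Sum Eq.~(\ref{E1}) over the vertices of a connected component of $\gamma$, isolated vertices included. This shows that $c_\gamma$ is invariant under translations along $L_\gamma$. It is therefore a polynomial in the momenta times one delta function for each component, as a counterterm should be.

Let $\Delta^z_e$ be the Fourier transform of $\mu^{2z}P_e/(k_e^2+s_e)^{1+z}$, and let $\Delta_e=\Delta_e^0$. Given counterterms $c_\gamma$, Bogoliubov's recursion \cite{BPH} reads
\begin{equation}
R_\gamma(z)=\sum_{\delta\subseteq\gamma}C_\delta(z)\prod_{e\in\gamma\setminus\delta}\Delta_e^z,\qquad
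C_\gamma=c_\gamma-{\rm PP}\sum_{\delta\subsetneq\gamma}C_\delta\prod_{e\in\gamma\setminus\delta}\Delta^z_e ,
\label{R}
\end{equation}
where PP is the pole part at $z=0$. Each term is an analytically regularized amplitude of a reduced graph. Such amplitudes are defined for large ${\rm Re}\,z$ and continue meromorphically in $z$ \cite{Speer}. They are tempered and smooth in the positive masses, and on compact sets of $z$ their order is bounded independently of the masses. We call $R_G(0)$ the \emph{Bogoliubov amplitude} of the $c_\gamma$. It is linear in them, and we write $S[c_\gamma]$ for its value when a single counterterm is nonzero.

Our main result is the following, for every graph $G$.

\medskip
\noindent(I) \emph{The solutions of Eqs.~(\ref{E1})--(\ref{E3}) are exactly the Bogoliubov amplitudes.}

\noindent(II) \emph{A solution has logarithmic anomalies if and only if its counterterms can be chosen logarithmic in the masses.}

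\noindent(III) \emph{A solution has polynomial anomalies if and only if its counterterms can be chosen polynomial in the masses.}
\medskip

We first check that Bogoliubov amplitudes are solutions of the stated kinds. This half is essentially classical \cite{BPH,Speer}, and we include it to keep track of the masses. For $e\in\gamma$ write
\begin{equation}
R_\gamma=C_\gamma+T_e+\Delta_e^zR_{\gamma\setminus e},
\label{split}
\end{equation}
where $T_e$ collects the terms with $e\in\delta\subsetneq\gamma$. Suppose that for all proper subsets $\delta$ the $C_\delta$ are counterterms and the $R_\delta$ are regular at $z=0$. Then $T_e$ is supported at $x_e=0$. The last term has no pole where $x_e\neq0$, since $\Delta_e^z$ is smooth there. So the pole part removed by $C_\gamma$ is supported at $x_e=0$ for every $e\in\gamma$. It obeys Eq.~(\ref{E1}), because every term does, and hence it is a counterterm. This completes the induction.

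For $N$ large, $\partial_{s_e}^N\Delta_e^z$ has as many continuous derivatives as we wish. After $N$ such differentiations the last term of Eq.~(\ref{split}) is therefore an ordinary product, with no pole anywhere. Also, $T_e$ depends on $s_e$ only through the lower $C_\delta$. By induction $C_\gamma$ is polynomial or logarithmic whenever all the $c_\delta$ are. In the polynomial case we obtain, at $z=0$ and for $N$ large,
\begin{equation}
\partial_{s_e}^NR_\gamma=(\partial_{s_e}^N\Delta_e)\,R_{\gamma\setminus e}.
\label{dN}
\end{equation}
Finally, the last term of Eq.~(\ref{split}) satisfies Eq.~(\ref{E2}) exactly. In Eq.~(\ref{E3}) its line is replaced by the transform of $\mu^{2z}P_e(k_e^2+s_e)^{-z}$. This is $O(z)$ at $x_e\ne0$, and it is $O(z)$ everywhere after $N$ mass derivatives. That term thus contributes only a local polynomial anomaly. The remaining anomalies come from $C_\gamma+T_e$, so they are local and of the same kind as the counterterms.

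To prove the converse, we begin with one line of an arbitrary solution and drop its label. Let $Q$ be homogeneous of degree $n$ in $k$, with arbitrary dependence on the other lines. Put $P=k^\mu Q$ in Eq.~(\ref{E2}), sum over $\mu$ and use Eq.~(\ref{E3}). Up to anomalies this gives
\[
x^\mu A[k^\mu Q]=i(n+2-2s\partial_s)A[Q].
\]
Now differentiate in $s$ and eliminate $\partial_sA[k^\mu Q]$ by Eq.~(\ref{E2}) with $P=Q$. The result is
\begin{equation}
(4s\partial_s^2-2n\partial_s-x^2)A[Q]+ix^\mu A[\partial Q/\partial k^\mu]=\beta[Q],
\label{ode}
\end{equation}
where $\beta$ is a combination of the anomalies and their $s$ derivatives, with coefficients polynomial in $x$. For $n=0$ and $\beta=0$ there are two independent solutions,
\begin{equation}
\Delta=\frac{\sqrt s\,K_1(\sqrt s\,|x|)}{4\pi^2|x|},\qquad
\Lambda=\frac{\sqrt s\,I_1(\sqrt s\,|x|)}{8\pi^2|x|}=\frac{s}{16\pi^2}\Big(1+\frac{sx^2}{8}+\cdots\Big).
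\end{equation}
The first is the propagator. The second is its coefficient of $\ln s$:
\begin{equation}
\Delta=\Lambda\ln s+\frac1{4\pi^2x^2}+\sum_{j\ge0}s^{j+1}(x^2)^j(u_j\ln x^2+v_j),
\label{series}
\end{equation}
with numerical constants $u_j$ and $v_j$. Hence $\Delta_e=P_e(-i\partial)\Delta$ and $\Lambda_e=P_e(-i\partial)\Lambda$ both obey Eqs.~(\ref{E2}) and (\ref{E3}) exactly at $x_e\neq0$.

In the region $x_e\ne0$ there is nothing else. More precisely,
\begin{equation}
A[P_eP']=\Delta_e\,Y[P']+\Lambda_e\,\widetilde Y[P']\qquad(x_e\neq0),
\label{two}
\end{equation}
where $P'$ does not involve $k_e$, and the distributions $Y$ and $\widetilde Y$ do not depend on $s_e$. For $P_e=1$ this follows from Eq.~(\ref{ode}), since the Wronskian is smooth and nonzero. Subtract the right side, and suppose that the remainder vanishes in degrees below $n\ge1$. Eq.~(\ref{E2}) then makes it independent of $s_e$ in degree $n$. Eq.~(\ref{ode}) now says that $x_e^2$ annihilates it, so it vanishes in degree $n$ as well.

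Next we remove the solution stratum by stratum, as in the uniqueness arguments of Epstein--Glaser theory \cite{EG}. Call $\gamma$ \emph{closed} if it is the set of lines with $x_e=0$ in some configuration $x$, and put
\[
\Omega_\gamma=\{x:\ x_e\neq0\ \text{for all}\ e\notin\gamma\}.
\]
We treat the closed sets in order of increasing size. Let $Z$ be $A$ minus the Bogoliubov amplitudes subtracted so far. It is a solution, and we assume that it vanishes on $\Omega_{\gamma'}$ for all the sets $\gamma'$ already treated. On $\Omega_\gamma$ it is then supported on $L_\gamma$. Applying Eq.~(\ref{two}) successively to the lines outside $\gamma$ gives
\begin{equation}
Z[P]=\sum_{J\subseteq G\setminus\gamma}Y_J[P_\gamma]\prod_{e\in J}\Lambda_e\prod_{e\notin\gamma\cup J}\Delta_e\qquad\text{on }\Omega_\gamma,
\label{ZJ}
\end{equation}
where the $Y_J$ depend only on the masses of $\gamma$. Insert this in Eq.~(\ref{E1}). The derivatives of $\Delta_e$ and $\Lambda_e$ account for the momenta of the lines outside $\gamma$. The products for different $J$ are linearly independent functions of the masses. So each $Y_J$ obeys Eq.~(\ref{E1}) for $\gamma$ alone, and is locally constant along $L_\gamma$. The set $L_\gamma\cap\Omega_\gamma$ is connected, because only subspaces of codimension four have been removed. Each $Y_J$ is therefore the restriction of a counterterm for $\gamma$.

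Temperedness eliminates all the terms with $J\ne\emptyset$. Suppose that one of them is nonzero. Subtract the tempered amplitude $S[Y_\emptyset]$, which equals the $J=\emptyset$ term on $\Omega_\gamma$, and take $P_e=1$ outside $\gamma$. Let $w$ be coordinates transverse to $L_\gamma$, and let $\partial^\alpha\delta(w)$ be a derivative of highest order in the remaining $Y_J$. Multiplication by $w^\alpha$ leaves $\delta(w)\sum_{J\neq\emptyset}b_J\prod\Lambda_e\prod\Delta_e$, with constants $b_J$ that are not all zero. Along a ray $x=t\xi$ in $L_\gamma\cap\Omega_\gamma$, each product is positive and behaves as a power of $t$ times $e^{\kappa_Jt}$, where
\begin{equation}
\kappa_J=\sum_{e\in J}\sqrt{s_e}\,|\xi_e|-\sum_{e\notin\gamma\cup J}\sqrt{s_e}\,|\xi_e| .
\end{equation}
The $b_J$ do not depend on these masses, so we may choose them freely. Make the $\kappa_J$ distinct, and make one of them with $b_J\neq0$ positive by taking a mass in $J$ large. The largest exponent that occurs then dominates on a ball of fixed radius around $t\xi$. Testing with translates of a fixed positive function gives exponential growth, which is impossible for a tempered distribution.

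We conclude that
\begin{equation}
Z[P]=c_\gamma[P_\gamma]\prod_{e\notin\gamma}\Delta_e\qquad\text{on }\Omega_\gamma,
\label{Zc}
\end{equation}
with the counterterm $c_\gamma=Y_\emptyset$. Thus $Z-S[c_\gamma]$ vanishes on $\Omega_\gamma$. Since $S[c_\gamma]$ is supported on $L_\gamma$, it does not disturb the regions already treated. The last closed set is $G$ itself, for which $\Omega_G$ is the whole space. This proves (I).

Now let the anomalies of $Z$ be logarithmic, and take $e\in\gamma$. By Eq.~(\ref{Zc}), $c_\gamma$ obeys the equations of this line with logarithmic anomalies. For $P_e=1$, Eq.~(\ref{ode}) becomes
\begin{equation}
4s_e\partial_{s_e}^2c_\gamma=x_e^2\,c_\gamma+\beta .
\label{odec}
\end{equation}
Some power of $x_e^2$ annihilates $c_\gamma$. We can therefore solve for $(x_e^2)^jc_\gamma$ with $j$ decreasing to zero, and each step consists of a division by $s_e$ and two integrations. The other numerators follow from Eq.~(\ref{E2}) by further integrations. So $c_\gamma$ is logarithmic in each of its masses, and $Z-S[c_\gamma]$ again has logarithmic anomalies. This proves (II).

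Statement (III) needs one more step, because $c_\gamma$ can contain logarithms even if the anomalies are polynomial. We show that these come from tadpoles. The same integrations now give $c_\gamma=\ell\ln s_e+{}$polynomial, where $\ell$ is a polynomial in $s_e$ that vanishes at $s_e=0$. The coefficient $\ell$ obeys Eqs.~(\ref{E2}) and (\ref{odec}) without anomalies. Solving Eq.~(\ref{odec}) as a power series in $s_e$, and then integrating Eq.~(\ref{E2}) from $s_e=0$, we find $\ell[P_eP']=\Lambda_eY[P']$ with $Y$ independent of $s_e$. Doing this for every line of $\gamma$ gives
\begin{equation}
c_\gamma[P_\gamma]=\sum_{H\subseteq\gamma}c'_H[P_{\gamma\setminus H}]\prod_{e\in H}\Lambda_e\ln s_e ,
\label{cH}
\end{equation}
where $c'_H$ is supported on $L_\gamma$ and is a polynomial in the masses of $\gamma\setminus H$ only. Each term obeys Eq.~(\ref{E1}) separately, and $\Lambda>0$. Hence $c'_H$ is a polynomial counterterm for $\gamma\setminus H$. If it is nonzero, its translation invariance forces $L_{\gamma\setminus H}=L_\gamma$.

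Take a maximal $H$ with $c'_H\neq0$, and let the $R_\delta$ be generated by $c'_H$ alone. They are all supported on $L_\gamma$, and $R_\gamma$ is polynomial in the masses of $\gamma\setminus H$. For $e\in H$, Eq.~(\ref{series}) shows that $\partial_{s_e}^N(\Delta_e-\Lambda_e\ln s_e)$ vanishes at $x_e=0$ to an order that grows with $N$. Eq.~(\ref{dN}) then gives
\[
R_\gamma=\Lambda_e\ln s_e\;R_{\gamma\setminus e}+\text{polynomial in }s_e .
\]
Iterating over $H$, we see that $R_\gamma$ is the $H$ term of Eq.~(\ref{cH}) plus terms with fewer logarithms. On $\Omega_\gamma$ we have $S[c'_H]=R_\gamma\prod_{e\notin\gamma}\Delta_e$. Subtracting it removes the $H$ term, changes only the terms of proper subsets of $H$, and keeps the anomalies polynomial. After finitely many such subtractions $Z$ vanishes on $\Omega_\gamma$. This proves (III).

The $c_\gamma$ are thus the constants of integration, and they must be fixed by boundary conditions. A renormalization scheme is a choice with $c_\emptyset=1$ in which $c_\gamma$ factorizes over components and is the same in every graph containing $\gamma$. For polynomial anomalies the last requirement is a condition at zero mass. Indeed, Eq.~(\ref{dN}) gives, for $N$ large and $P_e=1$,
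\begin{equation}
\lim_{s_e\to0}s_e^{N-1}(-\partial_{s_e})^NR_G=\frac{(N-2)!}{16\pi^2}\,R_{G\setminus e}
\label{soft}
\end{equation}
in position space. So a solution determines all its $R_\gamma$, and with them its polynomial counterterms. These agree between graphs exactly when Eq.~(\ref{soft}) holds among the amplitudes themselves. Gauge invariance restricts the constants further in the usual way.

Two examples show that the hypotheses matter. First, the trace equation cannot be omitted. Take the finite part of the dimensionally regularized integral, without subtracting subgraphs. It obeys Eqs.~(\ref{E1}) and (\ref{E2}) with $B_e^\mu=0$, and it reproduces every convergent integral. For two bubbles joined at a vertex, with momenta $q_1$ and $q_2$ and equal masses, it is proportional to
\begin{equation}
\langle l_1\rangle\langle l_2\rangle+\tfrac12\langle l_1^2\rangle+\tfrac12\langle l_2^2\rangle+\text{const},\qquad l_i=\ln\frac{m^2+y(1-y)q_i^2}{\mu^2},
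\end{equation}
where $\langle\cdot\rangle=\int_0^1dy$. The discontinuity of $\langle l_1^2\rangle$ contains a logarithm of $q_1^2+4m^2$. In a Bogoliubov amplitude for this graph, the discontinuity in $q_1^2$ is algebraic in $q_1$. From two loops on, therefore, the rule that derivatives equal insertions does not by itself make a prescription admissible. Second, temperedness is needed for all masses. For two lines joining the same pair of vertices, the product $\Delta_1\Lambda_2$ satisfies the equations with local polynomial anomalies. It is tempered whenever $s_1>s_2$, although it is not a Bogoliubov amplitude.

We can now return to the familiar schemes. Suppose that a scheme has logarithmic anomalies for all graphs. Then its own counterterms are logarithmic. To see this, use induction on the lines: subtract from the amplitude of $\gamma$ the part generated by the lower counterterms, and apply Eq.~(\ref{odec}) to the remainder $c_\gamma$. Now give the lines their physical masses. Massless lines are reached as a limit, which we assume to exist, and which preserves the class. The counterterm Lagrangian is then logarithmic. The parameters of the scheme are consequently related to those of a mass independent scheme, such as $\overline{\rm MS}$, by series with logarithmic coefficients. This is an easily applied test, since a logarithmic function of $s$ can be singular only at $0$ and $\infty$.

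The on-shell constant in Eq.~(\ref{Pi}) passes the test. The MOM constant fails it, since its integral has a branch point at $m^2=-\mu^2/4$. These are the verdicts of Ref.~\cite{Yang}. The test also covers masses from symmetry breaking. The top loop in the on-shell $Z$ mass counterterm is singular at $M_Z=2m_t$, so the on-shell scheme of the Standard Model fails, as Yang expected. The same singularity occurs in the pole scheme, which he regarded as acceptable. Likewise the quark pole mass passes the test with one massive flavor but fails it with two, because its two-loop coefficient contains dilogarithms of the mass ratio \cite{Gray}.

It remains to ask whether a better mass dependent scheme could combine the equations with decoupling \cite{AC}. We say that a flavor decouples \emph{manifestly} if the $\overline{\rm MS}$ parameters of the effective theory without it have finite limits, order by order, when its mass tends to infinity. In this limit $\mu$ and the other parameters of the scheme are held fixed. For one heavy flavor this is achieved by the usual matching \cite{CWZ,CKS}, whose coefficients are logarithmic. For two it is impossible.

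\medskip
\noindent(IV) \emph{In QCD or QED with two heavy charged flavors and a light one, no scheme with logarithmic anomalies decouples both heavy flavors manifestly. The obstruction is present at three loops.}
\medskip

To verify this, let $a=g^2/16\pi^2$ and the masses $m_1$, $m_2$, $m_3$ be $\overline{\rm MS}$ parameters, with $m_3$ light. Put $t_i=\ln(m_i^2/\mu^2)$. In the theory without the two heavy flavors, the light mass is $\zeta m_3$, where
\[
\zeta=1+a^2\zeta_2+a^3\zeta_3+\cdots .
\]
The coefficient $\zeta_2$ is logarithmic \cite{CKS}. Up to power corrections, $\zeta_3$ tends to a polynomial $\zeta_3^+(t_1,t_2)$ for $m_1\gg m_2$, and to a polynomial $\zeta_3^-(t_1,t_2)$ for $m_2\gg m_1$. The full function is known \cite{Grozin}, but we need only its cubic terms, which follow from one-loop running.

Write $d\ln m_3/d\ln\mu^2=-\gamma_0a$. Removing flavor $i$ increases $d(1/a)/d\ln\mu^2$ by a constant $b_i>0$. In QCD $\gamma_0=4$ and $b_i=2/3$. Take $\mu$ below both thresholds. Let $a(\tau)$ be the coupling of the full theory at the scale $\mu e^{\tau/2}$, and let $\hat a(\tau)$ be the coupling with each flavor removed below its threshold. To leading logarithmic accuracy,
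\begin{equation}
\frac1{\hat a(\tau)}=\frac1{a(\tau)}-\sum_{i=1,2}b_i(t_i-\tau)\,\theta(t_i-\tau),\qquad
\ln\zeta=\gamma_0\int_0^\infty d\tau\,[\hat a(\tau)-a(\tau)].
\end{equation}
At order $a^3$, the only term that involves both heavy masses is
\begin{equation}
2\gamma_0b_1b_2\int_0^{t_<}d\tau\,(t_1-\tau)(t_2-\tau)=\gamma_0b_1b_2\big(t_>t_<^2-\tfrac13t_<^3\big),
\end{equation}
where $t_<$ and $t_>$ are the smaller and the larger of $t_1$ and $t_2$. Therefore
\begin{equation}
\zeta_3^+-\zeta_3^-=\tfrac13\gamma_0b_1b_2\,(t_1-t_2)^3+\text{terms of lower degree}.
\label{cubic}
\end{equation}

Now express $\zeta m_3$ through the parameters of a scheme with logarithmic anomalies, and divide by the light mass of that scheme. The third-order coefficient is $\zeta_3+r$, where $r$ is logarithmic in all three masses. From here on the masses and the $t_i$ refer to the new scheme. Let $r_0(t_1,t_2,t_3)$ be the part of $r$ that contains no powers of the masses. Manifest decoupling requires $\zeta_3+r$ to stay bounded as $m_1\to\infty$. Distinct monomials in the masses and their logarithms are linearly independent, so $\zeta_3^++r_0$ cannot depend on $t_1$. In the same way, the limit $m_2\to\infty$ shows that $\zeta_3^-+r_0$ cannot depend on $t_2$. It follows that $\partial_{t_1}\partial_{t_2}(\zeta_3^+-\zeta_3^-)=0$, which contradicts Eq.~(\ref{cubic}). This proves (IV). Irremovable logarithms of scale ratios are familiar from the multi-scale renormalization group \cite{multi}. Here they show that the defect found in MOM is shared by every scheme that decouples two heavy quarks.

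To sum up, the differential equations of a Feynman graph at positive masses, modulo local anomalies, have the Bogoliubov amplitudes as their only tempered solutions. Polynomial anomalies correspond to mass independent counterterms, and logarithmic anomalies to logarithmic ones. Yang's criterion thereby becomes an exact classification at all loop orders, provided that the trace equation is included. It excludes the on-shell and pole schemes of the Standard Model, and it is incompatible with the manifest decoupling of two heavy flavors.

\end{document}
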